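\documentclass[11pt,reqno]{amsart}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}

\def\F{\mathbf{F}}
\def\cF{\mathcal{F}}
\def\cB{\mathcal{B}}
\def\nsgp{\trianglelefteq}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand\gen[1]{\left\langle#1\right\rangle}

\begin{document}
\title[The diameter of nilpotent and soluble transitive groups]{The diameter of nilpotent and soluble\\ transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quadratic diameter conjecture for transitive permutation groups in the nilpotent case: every connected Cayley graph of a nilpotent transitive subgroup of $S_n$ has diameter at most $\binom n2$. For a soluble transitive group $G \le S_n$ we obtain the bound $O(4^t n^2 (\log n)^2)$, where $t$ is the derived length of $G$ modulo its Fitting subgroup. We also lower the general bound for soluble transitive groups from $O(n^5)$, due to Eberhard, Maini, Sabatini and Tracey, to $O(n^{9/2})$.
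\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a generating set of a finite group $G$. We write $\ell_X$ for word length in the alphabet $X \cup X^{-1}$, and $\ell_X(S)$ for the largest value of $\ell_X$ on a subset $S$. The \emph{diameter} of $G$ is
\[
    \diam(G) = \max\{\ell_X(G) : G = \gen X\}.
\]
Logarithms are to base $2$ unless another base is shown, and $A \ll B$ means that $A \le CB$ for an absolute constant $C$.

Which permutation groups have diameter polynomial in their degree? This question dates from the early 1980s (see Kornhauser, Miller and Spirakis~\cite{KMS}). Intransitive cyclic groups show that some hypothesis is needed, and it is a folklore conjecture that transitivity is enough. Building on a reduction of Babai and Seress~\cite{BS}, Helfgott and Seress~\cite{HS} proved a quasipolynomial bound for all transitive groups. In the other direction, the adjacent transpositions give $\diam(S_n) \ge \binom n2$, and no transitive groups of more than quadratic diameter have been found. This suggests the following sharp form of the conjecture (see \cite[Section~1]{EMST}).

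\begin{conjecture}[Quadratic diameter]
If $G \le S_n$ is transitive then $\diam(G) \ll n^2$.
\end{conjecture}

Even for soluble groups a polynomial bound is recent. Eberhard, Maini, Sabatini and Tracey~\cite[Theorem~1.7]{EMST} showed that $\diam(G) \ll n^5$ when $G \le S_n$ is soluble and transitive. Their method descends the derived series by taking commutators, and pays a factor of $4$ at each step. Since a transitive $2$-group can have derived length $\log n$, this costs a power of $n$ already for nilpotent groups.

Our main result proves the conjecture for nilpotent groups.

\begin{theorem}[Quadratic diameter for nilpotent groups]
\label{thm:nilpotent}
If $G \le S_n$ is nilpotent and transitive then
\[
    \diam(G) \le \binom n2.
\]
Moreover, inverses are not needed: if $G = \gen X$ then each element of $G$ is a product of at most $\binom n2$ elements of $X$.
\end{theorem}

More generally, the factor of $4$ has to be paid only outside the Fitting subgroup $F(G)$.

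\begin{theorem}
\label{thm:fitting}
Let $G \le S_n$ be soluble and transitive, and let $t$ be the derived length of $G/F(G)$. Then
\[
    \diam(G) \le 33 \cdot 4^t n^2 (\log n)^2.
\]
\end{theorem}

Thus the conjecture holds up to a factor $(\log n)^2$ for supersoluble groups, and up to a factor $n^{o(1)}$ whenever $t = o(\log n)$. We do not reach the exponent $2$ for all soluble groups, but we can improve on $5$.

\begin{theorem}
\label{thm:soluble}
If $G \le S_n$ is soluble and transitive then $\diam(G) \ll n^{9/2}$.
\end{theorem}

To bound the diameter of a $p$-group $P$ we do not construct any words. We show instead that a ball spans the group algebra $\F_p P$, which forces it to contain $P$. The comparison of balls with powers of the augmentation ideal is due to Grigorchuk~\cite{Gri} and Lubotzky and Mann~\cite{LM}, who combined it with the theory of Jennings~\cite{Jen} to bound the growth of residually nilpotent groups from below. We need a weighted version, in which generators may be long provided that they are required only far down a chain of block systems. Generators with this property are supplied by the generalized Milnor lemma of \cite{EM,EMST}.

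\section{Nilpotent groups}

Fix a prime $p$ and an integer $k \ge 1$. Let $W$ be the group of permutations of $\F_p^k$ of the form
\begin{equation}
\label{eq:triangular}
    x_i \mapsto x_i + a_i(x_0, \dots, x_{i-1}) \qquad (0 \le i < k),
\end{equation}
where the $a_i$ are arbitrary functions. This is Kaloujnine's description~\cite{Kal} of the iterated wreath product $C_p \wr \cdots \wr C_p$. Permutations act on the right.

Suppose that a $p$-group $P$ acts faithfully with $m$ orbits, all of size $p^k$. On each orbit, any chain of $P$-invariant partitions can be refined to one in which every block splits into $p$ blocks at each step. The usual embedding in a wreath product then realizes $P$ as a subgroup of $W^m$, in such a way that the blocks at step $i$ are the fibres of $(x_0, \dots, x_{i-1})$. Let $P_i$ be the subgroup fixing all $mp^i$ blocks at step $i$, so that
\[
    P = P_0 \ge P_1 \ge \cdots \ge P_k = 1.
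\]

Given positive integers $w_0, \dots, w_{k-1}$, define
\[
    D_i = w_i + (p-1)(D_0 + \cdots + D_{i-1}), \qquad \tau = m(p^k - 1) D_{k-1}.
\]
The sequence $(D_i)$ is increasing, and by induction $D_0 + \cdots + D_{k-1} = \sum_i p^{k-1-i} w_i$. Hence
\begin{equation}
\label{eq:tau-general}
    \tau \le \frac{(mp^k)^2}{p} \sum_{i=0}^{k-1} \frac{w_i}{mp^i}.
\end{equation}
If all the $w_i$ are equal to $w$ then $D_i = p^i w$, so
\begin{equation}
\label{eq:tau-equal}
    \tau = m(p^k-1)p^{k-1}w.
\end{equation}

\begin{lemma}
\label{lem:filtration}
Let $P \le W^m$ and assume $w_0 \le \cdots \le w_{k-1}$. There are subspaces $\F_p P = J_0 \supseteq J_1 \supseteq \cdots$ such that
\begin{enumerate}[(a)]
    \item $J_v J_w \subseteq J_{v+w}$ for all $v, w \ge 0$,
    \item $h - 1 \in J_{w_j}$ for all $h \in P_j$ and $0 \le j < k$,
    \item $J_w = 0$ for $w > \tau$.
\end{enumerate}
\end{lemma}

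\begin{proof}
For $g \in W$, write the functions in \eqref{eq:triangular} uniquely as
\[
    a_i(x) = \sum_{\alpha \in \{0, \dots, p-1\}^i} c_{i,\alpha}(g)\, x^\alpha.
\]
Assign degrees by
\[
    \deg x_i = D_i, \qquad \deg c_{i,\alpha} = D_i - \deg x^\alpha.
\]
By the definition of $D_i$ we have $w_i \le \deg c_{i,\alpha} \le D_i$.

If $g$ and $h$ are given by $(a_i)$ and $(b_i)$, then $gh$ sends $x_i$ to
\[
    x_i + a_i(x) + b_i\bigl(x_0 + a_0(x), \dots, x_{i-1} + a_{i-1}(x)\bigr).
\]
As a formal polynomial in $x$ and the coefficients of $g$ and $h$, this is homogeneous of degree $D_i$. Reduction by the relations $x_j^p = x_j$ can only lower the degree of a monomial in $x$. Therefore
\[
    c_{i,\alpha}(gh) = c_{i,\alpha}(g) + R_{i,\alpha}(g,h),
\]
where $R_{i,\alpha}$ is a polynomial of degree at most $\deg c_{i,\alpha}$ in the coefficients of $g$ and $h$, and every monomial of $R_{i,\alpha}$ involves a coefficient of $h$. Now fix $h$, and suppose $b_0 = \cdots = b_{j-1} = 0$. Then every coefficient that is nonzero at $h$ has degree at least $w_j$. Hence, as a polynomial in the coefficients of $g$,
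\begin{equation}
\label{eq:drop}
    \deg R_{i,\alpha}(\,\cdot\,, h) \le \deg c_{i,\alpha} - w_j.
\end{equation}

Take a separate copy of the coefficient functions for each factor of $W^m$. Let $\cF_d$ be the space of functions $P \to \F_p$ that can be expressed as polynomials of degree at most $d$ in these, with $\cF_d = 0$ for $d < 0$. An element of $P$ is determined by its coefficients, so every function on $P$ is a polynomial in which all exponents are at most $p-1$. The degree of such a polynomial is at most
\[
    m(p-1) \sum_{i=0}^{k-1} p^i D_i \le \tau.
\]
Thus $\cF_\tau$ contains every function.

The algebra $\F_p P$ acts faithfully on functions by $(hf)(g) = f(gh)$. Put
\[
    J_w = \{u \in \F_p P : u\cF_d \subseteq \cF_{d-w}~\text{for all}~d\}.
\]
Then (a) is clear, and (c) follows from faithfulness. Applying \eqref{eq:drop} to each factor of a monomial gives (b). The case $j = 0$ of (b) shows that $J_0 = \F_p P$.
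\end{proof}

By a \emph{length function} on $P$ we mean a map $\ell$ from $P$ to the nonnegative integers with $\ell(1) = 0$ and $\ell(gh) \le \ell(g) + \ell(h)$. Examples are word length and positive word length in any finite group containing $P$.

\begin{proposition}
\label{prop:weighted}
Let $\ell$ be a length function on $P \le W^m$, and let $w_0, \dots, w_{k-1}$ be positive integers. Suppose that for each $0 \le i < k$ there is a set $Y_i \subseteq P$ such that
\[
    P = \gen{Y_i} P_{i+1}, \qquad \ell(Y_i) \le w_i.
\]
Then $\ell(P) \le \tau$.
\end{proposition}

\begin{proof}
Replacing $w_i$ by $\min_{j \ge i} w_j$ preserves the hypothesis and does not increase $\tau$, so we may assume that Lemma~\ref{lem:filtration} applies. Let $S_w \subseteq \F_p P$ be the span of the elements of $P$ of length at most $w$. Since $S_v S_w \subseteq S_{v+w}$, the space
\[
    A = \sum_{w \ge 0} (S_w \cap J_w)
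\]
is a subalgebra containing $1$. Also $A \subseteq S_\tau$, by (c).

Put $w_k = \tau + 1$. We prove by induction that
\begin{equation}
\label{eq:approximation}
    A + J_{w_i} = \F_p P \qquad (0 \le i \le k).
\end{equation}
The case $i = 0$ follows from (b). Assume \eqref{eq:approximation} for some $i < k$, and let $y \in Y_i$. We can write
\[
    y = u + \sum_{w < w_i} u_w, \qquad u \in J_{w_i}, \quad u_w \in S_w \cap J_w,
\]
because terms with $w \ge w_i$ can be absorbed in $u$. Now $y$ and all the $u_w$ lie in $S_{w_i}$, so $u \in S_{w_i} \cap J_{w_i}$. Thus $y \in A$. Since $P$ is finite, it follows that $\gen{Y_i} \subseteq A$. Any element of $P$ has the form $gh$ with $g \in \gen{Y_i}$ and $h \in P_{i+1}$, and
\[
    gh = g + g(h-1) \in A + J_{w_{i+1}}.
\]
This completes the induction.

The case $i = k$ gives $A = \F_p P$, so $S_\tau = \F_p P$. As the elements of $P$ are linearly independent, each of them has length at most $\tau$.
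\end{proof}

We record some standard facts. Let $G \le S_n$ be nilpotent and transitive, let $P$ be its Sylow $p$-subgroup, and let $q$ be the $p$-part of $n$. The orbits of $P$ have size $q$. They are permuted transitively by $C_G(P)$, so $P$ acts faithfully on each of them. In particular $\exp(P) \mid q$, and hence
\begin{equation}
\label{eq:nilpotent-exponent}
    \exp(G) \mid n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Let $\ell$ be positive word length with respect to $X$. Let $P$ be a nontrivial Sylow $p$-subgroup and let $q = p^k$ be the $p$-part of $n$. The action on a single orbit embeds $P$ in $W$. By \eqref{eq:nilpotent-exponent}, the elements $x^{n/q}$ with $x \in X$ lie in $P$, and they generate $P$ because $n/q$ is prime to $p$. We may therefore apply Proposition~\ref{prop:weighted} with $m = 1$ and all $w_i = n/q$. By \eqref{eq:tau-equal},
\[
    \ell(P) \le \frac{n(q-1)}{p} \le \frac{n(q-1)}{2}.
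\]
Now $G$ is the product of its Sylow subgroups. The numbers $q$ have product $n$, so the numbers $q-1$ have sum at most $n-1$. Thus $\ell(G) \le n(n-1)/2$.
\end{proof}

\section{Short generators and block systems}

The next lemma is the generalized Milnor lemma of \cite[Section~3]{EM} and \cite[Lemmas~3.1--3.3]{EMST}, applied in a quotient. The argument goes back to Milnor~\cite{Mil}, and we include it for completeness.

\begin{lemma}
\label{lem:milnor}
Let $G = \gen X$ be finite, let $M, K \nsgp G$, and put $\lambda = \log |G : K|$. Suppose that $MK/K$ is generated by the images of elements of $M$ of length at most $L$. Then, for each $s \ge 0$, $M^{(s)}K/K$ is generated by the images of elements of $M^{(s)}$ of length at most $4^s(L + \lambda)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of commutators of pairs of the given elements. Its image normally generates $M'K/K$ in $G/K$. The subgroups
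\[
    H_i = \gen{z^g : z \in Z,~\ell_X(g) \le i} K
\]
form an increasing chain, so $H_i = H_{i+1}$ for some $i \le \lambda$. Then $X$ normalizes $H_i$, so $H_i = M'K$. Hence elements of $M'$ of length at most $L' = 4L + 2\lambda$ suffice to generate $M'K/K$. As $L' + \lambda \le 4(L + \lambda)$, the lemma follows by iteration.
\end{proof}

We write $\delta(H)$ for the derived length of a soluble group $H$. The following classical results are all we need about the structure of such groups.

\begin{theorem}
\label{thm:classical}
Let $H$ be a finite soluble group and let $V = \F_p^k$, where $k \ge 1$.
\begin{enumerate}[(a)]
    \item \textup{(Dixon~\cite{Dix})} If $H \le S_n$ then $|H| \le 24^{(n-1)/3}$.
    \item \textup{(P\'alfy~\cite{Pal}, Wolf~\cite{Wol})} If $H \le \GL(V)$ is completely reducible then $|H| \le 24^{-1/3}|V|^{9/4}$.
    \item \textup{(Newman~\cite{New})} If $H \le \GL(V)$ then $\delta(H) < 5\log_9 k + 6$.
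    \item \textup{(Suprunenko; see \cite[Lemma~2.7]{Wil})} Let $H$ be a maximal primitive soluble subgroup of $\GL(V)$. There are positive integers $l, u$ such that $lu \mid k$, every prime divisor of $u$ divides $p^l - 1$, and
    \[
        |H| \le l(p^l - 1)u^2 \prod_i |H_i|.
    \]
    Here $u = \prod_i p_i^{k_i}$ is the prime factorization of $u$, and $H_i$ is a completely reducible soluble subgroup of $\Sp_{2k_i}(p_i)$.
\end{enumerate}
\end{theorem}

The exponent $9/4$ in (b) is slightly too large for one of our applications, where we use the following substitute.

\begin{lemma}
\label{lem:exponent}
If $H \le \GL(V)$ is soluble and irreducible then $\exp(H) \le |V|^2$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$.

\emph{Imprimitive case.}
Here $H \le H_0 \wr T$, where $V = V_0^u$ with $u \ge 2$, the group $H_0 \le \GL(V_0)$ is soluble and irreducible, and $T \le S_u$ is soluble. By induction and Theorem~\ref{thm:classical}(a),
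\[
    \exp(H) \le \exp(H_0)\,|T| \le |V_0|^2\, 4^{u-1} \le |V|^2.
\]

\emph{Primitive case.}
We may assume that $H$ is maximal and apply Theorem~\ref{thm:classical}(d). Put $q = p^l$. As $|V| \ge q^u$, it suffices to show that $|H| \le q^{2u}$. This is clear if $u = 1$. If $u > 1$ then $q \ge 3$, and Theorem~\ref{thm:classical}(b) gives
\[
    |H| \le 24^{-1/3}\, l(q-1)\, u^{13/2}.
\]
If $q = 3$ then $u$ is a power of $2$, and $2 \cdot 24^{-1/3} u^{13/2} \le 9^u$ both for $u = 2$ and for all $u \ge 4$. If $q \ge 4$ then $l(q-1) \le \frac38 q^2$, and
\[
    \tfrac38 \cdot 24^{-1/3} u^{13/2} \le 16^{u-1} \le q^{2u-2} \qquad (u \ge 2). \qedhere
\]
\end{proof}

For the rest of this section and the next, $G = \gen X \le S_n$ is soluble and transitive, and $n \ge 2$. Consider a maximal chain of block systems $\cB_0, \dots, \cB_h$, running from the partition with one block to the partition into points. Let $K_j$ be the kernel of the action on $\cB_j$, and put
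\[
    n_j = |\cB_j|, \qquad r_j = n_j / n_{j-1}, \qquad \lambda_j = \log |G : K_j|.
\]
Note that $\sum_j \log r_j = \log n$.

The stabilizer of a block of $\cB_{j-1}$ acts primitively on the $r_j$ blocks of $\cB_j$ inside it. The induced group has the form $V_j \rtimes H_j$, where $|V_j| = r_j$ and $H_j \le \GL(V_j)$ is soluble and irreducible, and
\begin{equation}
\label{eq:layer}
    K_{j-1}/K_j \le (V_j \rtimes H_j)^{n_{j-1}}.
\end{equation}
By Theorem~\ref{thm:classical}(b), $|V_j \rtimes H_j| \le r_j^4$. Using $n_{i-1} \log r_i \le n_i - n_{i-1}$ for $i < j$, we get
\begin{equation}
\label{eq:lambda}
    \lambda_j \le 4 \sum_{i=1}^j n_{i-1} \log r_i \le 8 n_{j-1} \log r_j \qquad (1 \le j \le h).
\end{equation}
In particular, by Lemma~\ref{lem:milnor}, $G^{(s)}K_j/K_j$ is generated by the images of elements of $G^{(s)}$ of length at most
\begin{equation}
\label{eq:generators}
    9 \cdot 4^s\, n_{j-1} \log r_j.
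\end{equation}

\begin{lemma}
\label{lem:layer}
Let $M \nsgp G$ and $\Lambda = (M \cap K_{j-1})/(M \cap K_j)$. Then $\exp(\Lambda/\Lambda') \le r_j^2$.
\end{lemma}

\begin{proof}
Embed $\Lambda$ in the product in \eqref{eq:layer}. Its projections are normal subgroups of the factors, and $G$ permutes them transitively. If they are contained in $V_j$ then $\exp(\Lambda) \le r_j$. Otherwise each projection has the form $V_j \rtimes H$ with $1 \ne H \nsgp H_j$. By Clifford's theorem $V_j$ is a completely reducible $H$-module. It has no trivial summand, since $C_{V_j}(H)$ is a proper $H_j$-submodule. Hence the $\Lambda$-module $U = \Lambda \cap V_j^{n_{j-1}}$ has no trivial composition factor, and so $U = [U, \Lambda] \le \Lambda'$. As $\Lambda/U$ embeds in $H_j^{n_{j-1}}$, the result follows from Lemma~\ref{lem:exponent}.
\end{proof}

For $M \nsgp G$, let $\ell_X(M/M')$ be the least $r$ such that every coset of $M'$ in $M$ contains an element of length at most $r$. Clearly
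\begin{equation}
\label{eq:extension}
    \ell_X(M) \le \ell_X(M/M') + \ell_X(M').
\end{equation}

\begin{proposition}
\label{prop:abelian}
Let $M \nsgp G$. Suppose that, for $1 \le j \le h$, the group $MK_j/K_j$ is generated by the images of elements of $M$ of length at most $L_j$. Then
\[
    \ell_X(M/M') \le 8n^2 \sum_{j=1}^h \frac{L_j \log r_j}{n_{j-1}}.
\]
\end{proposition}

\begin{proof}
Let $A = M/M'$ and let $A_j$ be the image of $M \cap K_j$ in $A$. By Lemma~\ref{lem:layer},
\[
    \exp(A_{j-1}) \le r_j^2 \cdots r_h^2 = (n/n_{j-1})^2.
\]
Discarding redundant generators, choose $Y_j \subseteq M$ such that $|Y_j| \le \lambda_j$, $\ell_X(Y_j) \le L_j$ and $M = \gen{Y_j}(M \cap K_j)$. Let $B_j \le A$ be generated by the image of $Y_1 \cup \cdots \cup Y_j$. Then $B_0 = 1$, $B_h = A$, and $A = A_j B_j$ for all $j$.

It follows that $B_j/B_{j-1}$ has exponent at most $\exp(A_{j-1})$. This group is abelian and generated by the image of $Y_j$, so each of its elements is represented by an element of $M$ of length at most $\lambda_j L_j (n/n_{j-1})^2$. Now sum over $j$ and use \eqref{eq:lambda}.
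\end{proof}

\section{Soluble groups}

The lengths in \eqref{eq:generators} are roughly proportional to the number of blocks. This is just what \eqref{eq:tau-general} and Proposition~\ref{prop:abelian} can absorb.

\begin{proof}[Proof of Theorem~\ref{thm:fitting}]
By Proposition~\ref{prop:abelian} and \eqref{eq:generators},
\begin{equation}
\label{eq:top}
    \sum_{s=0}^{t-1} \ell_X(G^{(s)}/G^{(s+1)})
    \le \sum_{s=0}^{t-1} 72 \cdot 4^s n^2 \sum_{j=1}^h (\log r_j)^2
    \le 24 \cdot 4^t n^2 (\log n)^2.
\end{equation}
It remains to bound $\ell_X(N)$, where $N = G^{(t)}$ is nilpotent.

Write $N = P \times Q$, where $P$ is a nontrivial Sylow $p$-subgroup. Both factors are normal in $G$. The orbits of $Q$ have a common size $e$, which is prime to $p$, and $\exp(Q) \mid e$ by \eqref{eq:nilpotent-exponent}. We claim that $P$ acts faithfully on the set of $Q$-orbits. Indeed, an element of $P$ that preserves a $Q$-orbit centralizes a transitive group on it, so it acts there with order dividing $e$, and hence trivially. In this action $P$ has $m$ orbits of a common size $p^k$, where $mp^k = n/e$. Thus $p^k$ is the $p$-part of the size of an $N$-orbit.

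Choose the chain $(\cB_j)$ so that it contains the system of $N$-orbits and the system of $Q$-orbits. Refine the portion between these two systems to a chain of $P$-invariant partitions with steps of size $p$, and use it to embed $P$ in $W^m$ as in Section~2. Given $0 \le i < k$, let $j$ be the index such that
\[
    n_{j-1} \le mp^i < n_j.
\]
Then $Q \le K_j$ and $P \cap K_j \le P_{i+1}$.

By \eqref{eq:generators}, the $p$-group $NK_j/K_j = PK_j/K_j$ is generated by the images of elements of $N$ of length at most $9 \cdot 4^t n_{j-1} \log r_j$. Their $e$th powers lie in $P$, and their images generate the same group since $p \nmid e$. So Proposition~\ref{prop:weighted} applies with
\[
    w_i = \lfloor 9 \cdot 4^t e\, n_{j-1} \log r_j \rfloor.
\]
For fixed $j$, the ratios $n_{j-1}/(mp^i)$ are $1, p^{-1}, p^{-2}, \dots$, so they have sum at most $2$. The relevant numbers $r_j$ have product $p^k$. Therefore \eqref{eq:tau-general} gives
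\[
    \ell_X(P) \le \frac{(n/e)^2}{p} \cdot 18 \cdot 4^t e \log(p^k) \le 9 \cdot 4^t n^2 \log(p^k).
\]
Summing over $p$, we get $\ell_X(N) \le 9 \cdot 4^t n^2 \log n$. Together with \eqref{eq:extension} and \eqref{eq:top}, this proves the theorem.
\end{proof}

When $t$ is large, it pays to handle the first few block systems by induction and to take commutators only afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
We show by induction on $n$ that $\diam(G) \le Cn^{9/2}$, where $C \ge 1$ is chosen at the end. The implied constants below do not depend on $C$.

Let $m = n^{2/9}$ and let $b$ be the largest index with $n_b \le m$. The group $G/K_b$ is transitive of degree $n_b < n$, so its diameter is at most $Cn$. By Schreier's lemma, $K_b$ is generated by elements of length at most $2Cn + 1$.

Put $a = 5\log_9 4 < 3.16$. By Theorem~\ref{thm:classical}(c), a soluble permutation group $H$ with orbits of size at most $d$ satisfies $4^{\delta(H)} \ll d^a$. The same theorem and \eqref{eq:layer} give $4^{\delta(K_{j-1}/K_j)} \ll (\log n)^a$. For $j > b$ let $\delta_j = \delta(K_b/K_j)$. If $j \ge b+2$ then $K_{b+1}/K_{j-1}$ acts faithfully on $\cB_{j-1}$ with orbits of size at most $n_{j-1}/n_{b+1} \le n_{j-1}/m$. Treating the first and last layers separately, we obtain
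\[
    4^{\delta_j} \ll (\log n)^{2a} \max(1, n_{j-1}/m)^a \qquad (j > b).
\]
Since $a > 1$ and $(n/m)^a \ge n$, it follows that
\begin{equation}
\label{eq:delta}
    \frac{4^{\delta_j}}{n_{j-1}} \ll (\log n)^{2a}\, \frac{(n/m)^a}{n}.
\end{equation}

Now apply Proposition~\ref{prop:abelian} to $M = K_b^{(s)}$ for each $s \ge 0$. If $j \le b$ or $s \ge \delta_j$ then $M \le K_j$, and we take $L_j = 0$. Otherwise Lemma~\ref{lem:milnor} allows us to take $L_j \ll C4^s n$, since $\lambda_j \le 8n$. Summing over $s$ and using \eqref{eq:extension} and \eqref{eq:delta},
\[
    \ell_X(K_b) \ll Cn^3 \sum_{j > b} \frac{4^{\delta_j} \log r_j}{n_{j-1}} \ll Cn^{2 + 7a/9} (\log n)^{2a+1}.
\]
As $2 + 7a/9 < 4.46$, we conclude that
\[
    \ell_X(G) \le Cn + \ell_X(K_b) \ll Cn^{4.46}.
\]
Thus $\ell_X(G) \le Cn^{9/2}$ once $n$ exceeds an absolute constant $n_0$. Choosing $C$ to cover the degrees $n \le n_0$ completes the induction.
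\end{proof}

\section{The optimal exponent}

Theorem~\ref{thm:nilpotent} cannot be improved to a linear bound. Let $G_k$ be the group induced by the first Grigorchuk group on level $k \ge 3$ of the binary tree. It is a transitive $2$-group of degree $n = 2^k$ and order $2^{5n/8+2}$ (see \cite[Chapter~VIII]{dlH}). By a theorem of Bartholdi~\cite{Bar}, the ball of radius $r$ in the standard generators has at most $2^{O(r^{0.768})}$ elements. Hence
\[
    n^{1.3} \ll \diam(G_k) \le \binom n2.
\]
In particular, every connected Cayley graph of $G_k$ has diameter $O((\log |G_k|)^2)$. We do not know whether the upper exponent $2$ is attained by nilpotent groups, as it is by symmetric groups.

\begin{question}
Is there a constant $\beta < 2$ such that $\diam(G) \ll n^\beta$ for all nilpotent transitive groups $G \le S_n$?
\end{question}

For soluble groups the quadratic diameter conjecture remains open. By Theorem~\ref{thm:fitting}, a soluble transitive group of diameter at least $n^{2+\epsilon}$ would have to satisfy $\delta(G/F(G)) \ge (\epsilon/2 - o(1)) \log n$. Subgroups of $S_4 \wr \cdots \wr S_4$ are the natural test case.

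\end{document}
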